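\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\bf\Large A Short Proof of the Existence Theorem for\\[.25cm]
Weighted Fractional Brownian Motion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bojdecki, Gorostiza and Talarczyk showed that
$$
\int_0^{s\wedge t}u^a[(t-u)^b+(s-u)^b]\,du
$$
is a covariance exactly when $a>-1$, $-1<b\le 1$ and $|b|\le 1+a$. We give a
short proof of this theorem. A Laplace transform reduces the question to the
elementary kernel
$$
\frac{x^{|b|}+y^{|b|}}{(x+y)^{a+1}},
$$
so that positive and negative $b$ are treated together, with no series
expansions or estimates of integrals. The same argument settles a range of
parameters left open for weighted sub-fractional Brownian motion.
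\end{abstract}

\section{Introduction}

Weighted fractional Brownian motion (wfBm) is the centered Gaussian process
with covariance
\begin{equation}\label{Q}
Q(s,t)=\int_0^{s\wedge t}u^a[(t-u)^b+(s-u)^b]\,du,\qquad s,t\ge0.
\end{equation}
For $a=0$ it is a multiple of fractional Brownian motion (fBm). For some
negative values of $a$ it describes occupation time fluctuations of independent
stable particles with an inhomogeneous Poisson initial state. The main theorem
of Bojdecki, Gorostiza and Talarczyk \cite[Theorem 2.1]{BGT} determines all
$(a,b)$ for which the process exists. Our purpose is to prove that theorem in a
simpler way.

The proof in \cite{BGT}, the only one we know of, divides the parameters into
five regions. For $b\le0$, positivity is obtained by splitting $Q$ into two
kernels built from minima. For $b>0$, $Q$ is rewritten as a double integral,
which is expanded in a power series when $b<1$. The three remaining regions are
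excluded by separate studies of $Q(1,t)$, as $t\to0$, as $t\to\infty$ and as
$t\to1$, the last one requiring a second order estimate.

We will use instead the fact that $Q$ is a convolution along the diagonal.
Its Laplace transform is therefore a product of gamma integrals, and up to a
factor which does not affect positivity it depends on $b$ only through $|b|$.
Each of the two restrictions on $|b|$ then follows from one inequality, and
sufficiency follows from one identity. Apart from basic integration theory we
need only the Weierstrass approximation theorem and Schur's theorem that a
product of positive-definite kernels is positive-definite. No result of
\cite{BGT} is used.

The ingredients have appeared before in other contexts. Testing positivity
through Laplace transforms is a classical device (see \cite{NS} for convolution
kernels), and we claim no novelty for Lemma \ref{L}. For $b=a+1\in(0,1)$, the
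transform (\ref{hatQ}) below was found by Baule and Friedrich
\cite[eq.~(39)]{BF}, for the second moments of the inverse stable subordinator.
For $a=0$, the kernel (\ref{K}) gives the Kwong matrices, whose positivity for
$|b|\le1$ is well known \cite{Kw,BJ}. Formula (\ref{N}) is the one used by Lei
and Nualart \cite{LN} to decompose bi-fractional Brownian motion, and it is
applied in \cite{R}, in the time variables, to weighted sub-fractional Brownian
motion. What we add is the reduction of (\ref{Q}) to (\ref{K}) and the
decomposition (\ref{dec}).

Section 2 contains the whole proof. Section 3, which is not needed for it,
applies the method to a question raised in \cite{LMR}.

\section{Weighted fractional Brownian motion}
\subsection{Results}

A real symmetric kernel $k$ is called positive-definite if it is finite and
all the matrices $(k(t_j,t_l))$ are positive semidefinite. Powers of complex
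numbers are principal values.

\begin{theorem}[\cite{BGT}]\label{T}
The kernel (\ref{Q}) is positive-definite if and only if
\begin{equation}\label{cond}
a>-1,\qquad -1<b\le1,\qquad |b|\le1+a.
\end{equation}
\end{theorem}

We will pass to Laplace transforms by means of the following lemma.

\begin{lemma}\label{L}
Let $k$ be a real, symmetric, continuous function on $(0,\infty)^2$ such that
$$
\hat k(z,w)=\int_0^\infty\!\!\int_0^\infty e^{-zs-wt}k(s,t)\,ds\,dt
$$
converges absolutely for ${\rm Re}\,z,{\rm Re}\,w>0$. Then $k$ is
positive-definite if and only if $\hat k$ is positive-definite on
$(0,\infty)^2$. In that case $\hat k(z,\bar z)\ge0$ for ${\rm Re}\,z>0$.
\end{lemma}

\begin{remark}
{\rm The proof explains the absolute value in (\ref{cond}). For $|b|<1$, the
parameters $(a,b)$ and $(a,-b)$ lead to the same kernel (\ref{K}), so the two
processes exist together. The value $b=-1$ is lost only because the integral
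(\ref{Q}) diverges.}
\end{remark}

\subsection{Proofs}

\noindent{\bf Proof of Lemma \ref{L}}
Put $I(\varphi)=\iint\varphi(s)\overline{\varphi(t)}k(s,t)\,ds\,dt$. For
$\varphi(s)=\sum_jc_je^{-z_js}$ we have
$I(\varphi)=\sum_{j,l}c_j\bar c_l\,\hat k(z_j,\bar z_l)$. If $k$ is
positive-definite, then this is non-negative, since the integral over each
square $[1/n,n]^2$ is a limit of non-negative Riemann sums. This gives both
assertions about $\hat k$.

Conversely, if $\hat k$ is positive-definite, then $I(\varphi)\ge0$ for
$\varphi(s)=e^{-s}P(e^{-s})$, where $P$ is any real polynomial. As
$e^{-s-t}k(s,t)$ is integrable, the Weierstrass theorem extends this to all
real $P\in C[0,1]$, hence to all real continuous $\varphi$ with compact support
in $(0,\infty)$. Take $\varphi=\sum_jc_j\rho_n(\cdot-t_j)$, where the $\rho_n$
are continuous probability densities supported in $[0,1/n]$. Letting
$n\to\infty$ we obtain $\sum_{j,l}c_jc_lk(t_j,t_l)\ge0$. \hfill$\Box$

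\bigskip
\noindent{\bf Proof of Theorem \ref{T}}
We may assume $a,b>-1$, since otherwise $Q(1,1)=\infty$. The kernel $Q$
vanishes on the axes, so it suffices to consider it on $(0,\infty)^2$, where it
is continuous (put $u=(s\wedge t)v$ and use dominated convergence).
Substituting $s=u+\sigma$, $t=u+\tau$, we get
\begin{align}
\hat Q(z,w)&=\int_0^\infty u^ae^{-(z+w)u}du
\int_0^\infty\!\!\int_0^\infty e^{-z\sigma-w\tau}(\sigma^b+\tau^b)
\,d\sigma\,d\tau\nonumber\\
&=C\,\frac{z^{-b}+w^{-b}}{zw\,(z+w)^{a+1}},
\qquad C=\Gamma(a+1)\Gamma(b+1),\label{hatQ}
\end{align}
all the integrals being absolutely convergent. Let $\beta=|b|$. For $x,y>0$,
$\hat Q(x,y)$ is the product of $C(xy)^{-1-(b\vee0)}$ and
\begin{equation}\label{K}
K(x,y)=\frac{x^\beta+y^\beta}{(x+y)^{a+1}}.
\end{equation}
A factor $f(x)f(y)$ with $f>0$ does not affect positive definiteness. Hence, by
Lemma \ref{L}, $Q$ is positive-definite if and only if $K$ is.

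\medskip
{\it Necessity.} If $Q$ is positive-definite, then by Lemma \ref{L},
$$
0\le\hat Q(e^{i\theta},e^{-i\theta})
=\frac{2C\cos\beta\theta}{(2\cos\theta)^{a+1}}
\qquad\hbox{for all }0<\theta<\pi/2,
$$
so $\beta\le1$. Also,
$$
(1+y)^{-2(a+1)}\le K(1,y)^2\le K(1,1)K(y,y)=4^{-a}y^{\beta-a-1},
$$
and letting $y\searrow0$ we see that $\beta\le a+1$.

\medskip
{\it Sufficiency.} Let $\beta\le1$ and $\beta\le a+1$, and write
\begin{equation}\label{dec}
K(x,y)=\frac1{(x+y)^{a+1-\beta}}+\frac{N(x,y)}{(x+y)^{a+1}},
\qquad N(x,y)=x^\beta+y^\beta-(x+y)^\beta.
\end{equation}
The kernel $(x+y)^{-q}$ is positive-definite for $q\ge0$, as it equals $1$ for
$q=0$ and $\Gamma(q)^{-1}\int_0^\infty e^{-xr}e^{-yr}r^{q-1}dr$ for $q>0$.
So is $N$. Indeed, $N=1$ for $\beta=0$, $N=0$ for $\beta=1$, and otherwise the
formula
$x^\beta=\frac{\beta}{\Gamma(1-\beta)}\int_0^\infty(1-e^{-xr})r^{-1-\beta}dr$
gives
\begin{equation}\label{N}
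N(x,y)=\frac{\beta}{\Gamma(1-\beta)}
\int_0^\infty(1-e^{-xr})(1-e^{-yr})\,r^{-1-\beta}dr.
\end{equation}
By (\ref{dec}) and Schur's theorem, $K$ is positive-definite. \hfill$\Box$

\section{Weighted sub-fractional Brownian motion}
\subsection{Results}

L\'opez-Mimbela, Murillo-Salas and Ram\'{\i}rez-Gonz\'alez \cite{LMR}
introduced the Gaussian process with covariance $S/(b-1)$, where
\begin{equation}\label{S}
S(s,t)=\int_0^{s\wedge t}u^a[(s+t-2u)^b-(s-u)^b-(t-u)^b]\,du.
\end{equation}
They decided its existence for $a,b>-1$, $b\ne1$, except in the region
$2<b\le a+3$, which is also described as unresolved in \cite{R}. For $a=0$ and
$1<b<3$ the process is the negative sub-fractional Brownian motion of
\cite{BGT}.

\begin{theorem}\label{T2}
Let $a>-1$ and $b>2$. The kernel (\ref{S}) is positive-definite if and only if
$b\le3$ and $b\le a+3$.
\end{theorem}

\subsection{Proofs}

\noindent{\bf Proof of Theorem \ref{T2}}
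The kernel $S$ is continuous and of polynomial growth, so Lemma \ref{L}
applies. The Laplace transform of $(\sigma+\tau)^b$ is
$\Gamma(b+1)(w^{-b-1}-z^{-b-1})/(z-w)$. Hence, with $\gamma=b-2>0$, the
computation (\ref{hatQ}) gives
$$
\hat S(z,w)=Cz^{-b}w^{-b}M(z,w),\qquad
M(z,w)=\frac{z^{\gamma+1}-w^{\gamma+1}}{(z-w)(z+w)^{a+1}},
$$
where $M$ is defined by continuity for $z=w$.

If $S$ is positive-definite, then $\hat S(e^{i\theta},e^{-i\theta})\ge0$ means
that $\sin((\gamma+1)\theta)\ge0$ for $0<\theta<\pi/2$, so $\gamma\le1$.
Moreover, $M(1,y)^2\le M(1,1)M(y,y)$, where $M(1,y)\to1$ as $y\searrow0$ and
$M(y,y)=M(1,1)y^{\gamma-a-1}$. Hence $\gamma\le a+1$.

Conversely, let $\gamma\le1$ and $\gamma\le a+1$. As in (\ref{dec}), it
suffices to show that
$$
N_1(x,y)=\frac{x^{\gamma+1}-y^{\gamma+1}}{x-y}-(x+y)^\gamma
$$
is positive-definite. For $\gamma=1$ it vanishes. For $\gamma<1$ we use
$x^\gamma=\frac{\sin\pi\gamma}{\pi}\int_0^\infty\frac{x}{x+r}r^{\gamma-1}dr$,
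as is customary for Loewner matrices (see \cite{B}). The divided difference of
$x^2/(x+r)$ is $1-r^2/((x+r)(y+r))$, and subtracting $(x+y)/(x+y+r)$ we obtain
$$
N_1(x,y)=\frac{\sin\pi\gamma}{\pi}\int_0^\infty
\frac{x}{x+r}\,\frac{y}{y+r}\,\frac{r^\gamma\,dr}{x+y+r}.
$$
This is positive-definite, because
$(x+y+r)^{-1}=\int_0^\infty e^{-xv}e^{-yv}e^{-rv}dv$. \hfill$\Box$

\end{document}
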